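\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\def\A{\mathcal A}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\supp{\operatorname{supp}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{Inverse spectral theorem on an energy window for finitely valued Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider discrete Schr\"odinger operators on the half-line whose potential takes its values in a given finite set. We prove that the restriction of the spectral measure to any open interval which meets the essential spectrum determines the potential up to finitely many choices. For the Anderson--Bernoulli model at any non-zero coupling, and more generally for uniformly non-deterministic ergodic potentials, we prove that almost surely there is only one choice, and that the reconstruction is H\"older stable. An example shows that positive entropy is not enough for uniqueness.
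\end{abstract}

\maketitle

\section{Introduction}

In \cite{Mar}, V. Marchenko proved that a Schr\"odinger operator on the half-line is determined by its spectral measure. The discrete form of this theorem goes back to the theory of orthogonal polynomials and reads as follows. If $V=(V_n)_{n\geq1}$ is a bounded real sequence, $H_V$ the Schr\"odinger operator with potential $V$ and $\mu_V$ its spectral measure at the first site, then $V_1,V_2,\ldots$ can be computed in turn from the moments of $\mu_V$.

This computation uses the whole measure. In the larger class of Jacobi matrices nothing less can suffice, since every compactly supported probability measure with infinite support is the spectral measure of such a matrix.

We ask here what remains of the theorem when $\mu_V$ is known only on a small interval $I$, and the potential is known to take its values in a finite set. The basic example is the Anderson--Bernoulli model, in which the $V_n$ are independent and take two values. Its spectrum is pure point \cite{CKM}, so that the data are the eigenvalues lying in $I$ together with their weights.

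Our main result, Theorem \ref{main}, is that these data almost surely determine every value of the potential. The interval may be arbitrarily short, the coupling arbitrarily weak, and the competing potential is any sequence with values in the finite set. For a deterministic potential, we prove that the same data leave only finitely many possibilities, whatever the type of the spectrum (Theorem \ref{finite}). There may then be more than one, even for typical realizations of an ergodic potential of positive entropy.

We know of no earlier uniqueness or finiteness result of this kind for non-periodic potentials, and we have not seen the question stated as a conjecture. Two limitations should be noted: the set of values is fixed in advance, and we do not prove that the eigenvalues without their weights are sufficient.

Inverse problems with incomplete spectral data usually trade the missing data for a part of the potential. H. Hochstadt \cite{Hoch} recovered a finite Jacobi matrix from its spectrum and about half of its entries. F. Gesztesy and B. Simon \cite{GS} showed that any $j$ eigenvalues determine the last $j$ entries when the others are known. The local Borg--Marchenko theorem of B. Simon \cite{Sim} is local in space, whereas our statement is local in energy.

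The rigidity of finitely valued sequences has its own history. G. Szeg\H{o} \cite{Sz} proved that a power series with finitely many distinct coefficients extends across an arc of the unit circle only if its coefficients are eventually periodic. A. Borichev, M. Sodin and B. Weiss \cite{BSW} obtained a counterpart for stationary processes. S. Kotani \cite{Kot} in the ergodic case, and C. Remling \cite{Rem} in general, proved that a finitely valued potential with some absolutely continuous spectrum is eventually periodic. The analogy between these theorems was developed by J. Breuer and B. Simon \cite{BS}. The potentials of interest to us therefore have purely singular spectrum.

The proof of Theorem \ref{finite} adapts the compactness argument behind Szeg\H{o}'s theorem. The proof of Theorem \ref{main} compares two random potentials which agree up to a distant site and then branch. It relies on limits of subharmonic functions, in the manner familiar from the $n$-th root asymptotics of orthogonal polynomials \cite{ST}.

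The plan is the following. Section \ref{setting} contains the definitions and the statements. In Section \ref{structure}, we deduce the main theorem from Theorem \ref{finite} and from a proposition on branching potentials. These are proved in Sections \ref{stab} and \ref{branch}, using identities collected in Section \ref{op}. Section \ref{example} gives examples of non-uniqueness.

\section{Schr\"odinger operators on the half-line}\label{setting}

\subsection{The spectral measure}
We fix a finite set $\A\subset\R$ with at least two elements, and set
\[L=2+\max_{a\in\A}|a|,\qquad K=[-L,L],\qquad \Lambda=(2L+2)^2.\]
A \emph{potential} is an element of the compact space $\A^{\N}$, where $\N=\{1,2,\ldots\}$. It defines an operator on $\ell^2(\N)$ by
\[(H_Vf)(n)=f(n+1)+f(n-1)+V_nf(n),\qquad f(0)=0.\]
The spectral measure $\mu_V$ and the Weyl function $M_V$ are given by
\[M_V(z)=\langle\delta_1,(z-H_V)^{-1}\delta_1\rangle=\int\frac{d\mu_V(E)}{z-E}.\]
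The support of $\mu_V$ is an infinite subset of $K$, whose accumulation points form the essential spectrum of $H_V$. The moments of $\mu_V$ of order at most $2n$ depend only on $V_1,\ldots,V_n$. In particular $V\mapsto\mu_V$ is weakly continuous.

We denote by $N(V,W)\in\{0,1,\ldots,\infty\}$ the length of the longest common prefix of $V$ and $W$.

\begin{defi}
Let $I$ be an open interval. We write $V\sim_IW$ if $\mu_V$ and $\mu_W$ have the same restriction to $I$, and we set
\[d_I(V,W)=\sup\Big\{\Big|\int f\,d(\mu_V-\mu_W)\Big| : f\in C^1_c(I),\ \|f\|_\infty+\|f'\|_\infty\leq1\Big\}.\]
\end{defi}

The function $d_I$ is lower semicontinuous and vanishes exactly when $V\sim_IW$. Hence the relation $\sim_I$ is closed.

\subsection{Random potentials}
We say that $V$ has \emph{density of states} $\nu$ if the empirical eigenvalue distribution of the restriction of $H_V$ to $\{1,\ldots,n\}$ converges weakly to $\nu$. It is classical (see \cite{PF}) that a stationary ergodic potential almost surely has a deterministic density of states $\nu$, and that $\Sigma=\supp\nu$ is almost surely the essential spectrum of $H_V$.

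\begin{defi}
A random potential is \emph{uniformly non-deterministic} if there exists $\delta>0$ such that, for all $n\geq1$ and $a\in\A$,
\[\P(V_{n+1}=a\mid V_1,\ldots,V_n)\leq1-\delta\quad\text{almost surely.}\]
\end{defi}

This holds for every non-constant i.i.d. sequence, and for every Markov chain with no transition of probability one. The potential need not use all the elements of $\A$.

\subsection{Statement of the results}
The first statement involves no randomness.

\begin{theo}\label{finite}
Let $V$ be a potential and $I$ an open interval which meets the essential spectrum of $H_V$.
\begin{enumerate}
\item There exists $n_0$ such that $d_I(V,W)\geq\Lambda^{-N(V,W)}$ for every potential $W$ with $n_0\leq N(V,W)<\infty$.
\item Only finitely many potentials $W$ satisfy $W\sim_IV$.
\end{enumerate}
\end{theo}

\begin{theo}\label{main}
Let $V$ be a stationary, ergodic and uniformly non-deterministic random potential. Almost surely, for every open interval $I$ which meets $\Sigma$ and every $W\in\A^{\N}$,
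\[\mu_W|_I=\mu_V|_I\quad\Longrightarrow\quad W=V.\]
Moreover, for each such $I$ there exists $c=c(V,I)>0$ such that $d_I(V,W)\geq c\,\Lambda^{-N(V,W)}$ for all $W\neq V$.
\end{theo}

Thus an error $\varepsilon$ on the data leaves the first $\log(1/\varepsilon)/\log\Lambda-O(1)$ values of the potential unchanged. By letting $\A$ increase along a sequence, one can also enlarge the class of competitors in the uniqueness statement. For instance, an i.i.d. sequence of zeros and ones is almost surely determined among all bounded integer sequences.

\section{Structure of the proof}\label{structure}

The following proposition compares two pairs of equivalent potentials which are close to each other.

\begin{prop}\label{technical}
There exists $r>L$, depending only on $\A$, with the following property. Let $I$ be a bounded open interval, $V$ a potential with a density of states $\nu$ such that $\nu(I)>0$, and $W\sim_IV$. Let $V^k\sim_IW^k$ be potentials such that $n_k=N(V,V^k)$ and $m_k=N(W,W^k)$ are finite and tend to infinity. Then, as $k\to\infty$,
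\begin{enumerate}
\item the ratio $\rho_k=\dfrac{M_W-M_{W^k}}{M_V-M_{V^k}}$ tends to $1$ uniformly on the circle $|z|=r$;
\item the sum $\displaystyle\sum_{i=1}^{n_k+1}(W_i-V_i)$ tends to $0$.
\end{enumerate}
\end{prop}

We also need some notation. Let $P^V_n$ and $R^V_n$ be the monic characteristic polynomials of the restrictions of $H_V$ to $\{1,\ldots,n\}$ and $\{2,\ldots,n\}$, with $P_0=R_1=1$ and $R_0=0$. Both sequences satisfy the recurrence $y_{n+1}=(z-V_{n+1})y_n-y_{n-1}$, so that $R_nP_{n-1}-P_nR_{n-1}=1$. If $X=(V_{n+1},V_{n+2},\ldots)$, the continued fraction expansion of the Weyl function reads
\begin{equation}\label{cf}
M_V=\frac{R^V_n-M_XR^V_{n-1}}{P^V_n-M_XP^V_{n-1}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
For a word $b\in\A^{\ell}$ and a potential $Y$, let $Y[b]$ be the potential obtained by replacing the first $\ell$ values of $Y$ by $b$. For each bounded open interval $I$ with rational endpoints, consider the closed sets
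\begin{align*}
\mathcal G(I,b)&=\{Y:\ Y\sim_IZ\text{ for some potential $Z$ which begins with }b\},\\
\mathcal G'(I,b)&=\{Y:\ Y\sim_IY[b]\}.
\end{align*}
Let $\mathcal G$ be one of these countably many sets. The martingale $\P(V\in\mathcal G\mid V_1,\ldots,V_n)$ tends to $1$ almost surely on $\{V\in\mathcal G\}$. When it exceeds $1-\delta$, the elements of $\mathcal G$ which begin with $V_1,\ldots,V_n$ cannot all have the same next value. Hence, almost surely, $V$ has density of states $\nu$ and satisfies the following property:
\begin{quote}
$(*)$ for each of the sets $\mathcal G$ which contains $V$, and all large $n$, there exists $V^n\in\mathcal G$ with $N(V,V^n)=n$.
\end{quote}
Fix such a $V$, and let $W\sim_IV$ with $I\cap\Sigma\neq\emptyset$. Shrinking $I$, we may assume that it is bounded and has rational endpoints. Note that $\nu(I)>0$.

We first show that $W$ and $V$ eventually agree. By Theorem \ref{finite}, $W$ has a prefix $b$ which it shares with no other potential equivalent to $V$. Apply $(*)$ to $\mathcal G(I,b)$, and choose $W^n\sim_IV^n$ beginning with $b$. Every limit point of $(W^n)$ begins with $b$ and is equivalent to $V$, so that $W^n\to W$. Moreover $W^n\neq W$ for large $n$, since otherwise infinitely many of the $V^n$ would be equivalent to $V$. The second assertion of Proposition \ref{technical} now gives
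\[\sum_{i=1}^{n+1}(W_i-V_i)\longrightarrow0\]
along the full sequence of integers. Hence $W_n-V_n\to0$. As $\A$ is finite, there exists $\ell\geq1$ such that $W_n=V_n$ for all $n>\ell$.

Let $X=(V_{\ell+1},V_{\ell+2},\ldots)$ be the common tail, and set $b'=(W_1,\ldots,W_\ell)$. Then $V\in\mathcal G'(I,b')$. Apply $(*)$ to this set, and then Proposition \ref{technical} to the pairs $(V^n,V^n[b'])$. If $X^n$ is the tail of $V^n$ after the site $\ell$, then \eqref{cf} gives
\[M_V-M_{V^n}=\frac{M_X-M_{X^n}}{(P^V_\ell-M_XP^V_{\ell-1})(P^V_\ell-M_{X^n}P^V_{\ell-1})},\]
and a similar formula for $W$. Since $M_{X^n}\to M_X$, the first assertion of the proposition yields
\[\left(\frac{P^V_\ell-M_XP^V_{\ell-1}}{P^W_\ell-M_XP^W_{\ell-1}}\right)^2=1\]
on a circle, hence identically. The fraction tends to $1$ at infinity, so that
\[P^V_\ell-P^W_\ell=M_X\,(P^V_{\ell-1}-P^W_{\ell-1}).\]
The function $M_X$ is not rational, because $\mu_X$ has infinite support. Thus both differences of polynomials vanish. By Euclidean division, the pair $(P_\ell,P_{\ell-1})$ determines the first $\ell$ values of the potential, and we conclude that $W=V$.

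Finally, let $n_0$ be given by Theorem \ref{finite}. On the compact set $\{W:N(V,W)<n_0\}$, the lower semicontinuous function $d_I(V,\cdot)$ is positive, hence bounded away from $0$. Together with Theorem \ref{finite}, this gives the last assertion.
\end{proof}

\section{Orthogonal polynomials and Cauchy transforms}\label{op}

\subsection{The difference of two Weyl functions}
We have $P_n(H_V)\delta_1=\delta_{n+1}$, so that the polynomials $P_n=P_n^V$ are orthonormal for $\mu_V$. For $n\geq1$, the probability measure $P_n^2\mu_V$ has first moment $V_{n+1}$ and second moment $V_{n+1}^2+2$. For $z\notin K$, set
\[\psi_n^V(z)=\int\frac{P_n(E)}{z-E}\,d\mu_V(E),\qquad g^V_n(z)=\int\frac{P_n(E)^2}{z-E}\,d\mu_V(E).\]
The polynomial $E\mapsto(P_n(z)-P_n(E))/(z-E)$ has integral $R_n(z)$ and is orthogonal to $P_n$. Therefore
\begin{equation}\label{psi}
\psi^V_n=P^V_nM_V-R^V_n=\frac{g^V_n}{P^V_n}.
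\end{equation}
The definitions also give, for non-real $z$,
\begin{equation}\label{bounds}
|\psi^V_n(z)|\leq\frac1{|\Im z|},\qquad \frac{|\Im z|}{(|z|+L)^2}\leq|g^V_n(z)|\leq\frac1{|\Im z|}.
\end{equation}

\begin{lem}\label{diff}
Let $N(V,\tilde V)=n$ with $1\leq n<\infty$. Set $a=V_{n+1}$, $\tilde a=\tilde V_{n+1}$ and $A=g^V_n-g^{\tilde V}_n$. Then $M_V-M_{\tilde V}=A/(P_n^V)^2$ and, as $z\to\infty$,
\begin{equation}\label{expansion}
M_V(z)-M_{\tilde V}(z)=\frac{a-\tilde a}{z^{2n+2}}\Big(1+\frac{2(V_1+\cdots+V_n)+a+\tilde a}{z}+O(z^{-2})\Big).
\end{equation}
The functions $A$ obtained in this way form a normal family on $\C\setminus K$. There exist $r>L$ and $c_0>0$, depending only on $\A$, such that $|z^2A(z)|\geq c_0$ for $|z|\geq r$.
\end{lem}

\begin{proof}
The two potentials have the same $P_n$ and $R_n$, so that the first identity follows from \eqref{psi}. The function $A$ is the Cauchy transform of a signed measure on $K$ of total variation at most $2$, whose moments of order $0,1,2$ are $0$, $a-\tilde a$ and $a^2-\tilde a^2$. This gives normality and, since $P_n=z^n-(V_1+\cdots+V_n)z^{n-1}+\cdots$, the expansion \eqref{expansion}. It also gives $z^2A(z)=a-\tilde a+O(1/|z|)$ with a uniform error term. The last assertion follows, because $|a-\tilde a|$ is bounded below.
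\end{proof}

The number $r$ of this lemma is the one which appears in Proposition \ref{technical}.

\subsection{Growth of the polynomials}
For a finite positive measure $\alpha$ on $K$, set $U^\alpha(z)=\int\log|z-E|\,d\alpha(E)$. This function is subharmonic, with $\Delta U^\alpha=2\pi\alpha$. Moreover, $U^\alpha(E+iy)$ is even in $y$ and non-decreasing in $|y|$.

\begin{lem}\label{growth}
Suppose that $m_k\to\infty$ and that the empirical distribution of the zeros of $P^W_{m_k}$ converges to $\beta$. Then $m_k^{-1}\log|P^W_{m_k}|\to U^\beta$ locally uniformly on $\C\setminus K$, and $U^\beta>0$ on $\C\setminus\R$.
\end{lem}

\begin{proof}
The convergence holds because all the zeros lie in $K$. By \eqref{psi} and \eqref{bounds}, $|P^W_m(z)|$ is bounded below uniformly in $m$ at each non-real $z$. Thus $U^\beta$ is a non-negative harmonic function on each open half-plane. It is unbounded, hence positive.
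\end{proof}

\section{Stability and finiteness}\label{stab}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $E_0\in I$ be an accumulation point of $\supp\mu_V$. Choose a smooth function $\chi$ with values in $[0,1]$, compactly supported in $I\cap(-L-1,L+1)$, and equal to $1$ on an open interval $J$ containing $E_0$.

Suppose that the first assertion fails. Then there are potentials $W^k$ such that $n_k=N(V,W^k)$ is finite, tends to infinity, and $d_I(V,W^k)<\Lambda^{-n_k}$. Set
\[\sigma_k=\mu_V-\mu_{W^k},\qquad p_k=P^V_{n_k}=P^{W^k}_{n_k},\qquad \tau_k=(1-\chi)\,p_k^2\,\sigma_k.\]
If $q$ is a monic polynomial of degree at most $2n_k+1$ with all its roots in $K$, the $C^1$ norm of $\chi q$ is $O(n_k(2L+1)^{2n_k})$. By the choice of $\Lambda$,
\begin{equation}\label{small}
\int\chi q\,d\sigma_k\longrightarrow0\quad\text{uniformly in such }q.
\end{equation}

The measures $\tau_k$ have total variation at most $2$ and are carried by $K\setminus J$. Along a subsequence, they converge weakly to a measure $\tau$ on $K\setminus J$. The first moment of $p_k^2\sigma_k$ is $V_{n_k+1}-W^k_{n_k+1}$, which is bounded away from zero. By \eqref{small} with $q(E)=E\,p_k(E)^2$, we obtain
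\begin{equation}\label{moment}
\int E\,d\tau(E)\neq0.
\end{equation}

Now let $\zeta\in J\cap\supp\mu_V$. The spectral measure of $\delta_1$ for the restriction of $H_V$ to $\{1,\ldots,n\}$ is carried by the zeros of $P^V_n$ and converges weakly to $\mu_V$. Hence there are zeros $\zeta_k$ of $p_k$ which tend to $\zeta$. The polynomial $q_k(E)=p_k(E)^2/(E-\zeta_k)$ has degree $2n_k-1$, so that $\int q_k\,d\sigma_k=0$. Using \eqref{small} again, we find
\[\int\frac{d\tau(E)}{E-\zeta}=\lim_{k\to\infty}\int(1-\chi)q_k\,d\sigma_k=-\lim_{k\to\infty}\int\chi q_k\,d\sigma_k=0.\]
The Cauchy transform of $\tau$ is holomorphic on the connected open set $\C\setminus(K\setminus J)$, and its zeros accumulate at the point $E_0$ of this set. It vanishes identically, which contradicts \eqref{moment}.

For the second assertion, note that the class of $V$ for $\sim_I$ is compact. For every $W$ in this class, $E_0$ is an accumulation point of $\supp\mu_W$. The first assertion, applied to $W$, shows that $W$ is isolated in the class. The class is therefore finite.
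\end{proof}

\section{Comparison of two branchings}\label{branch}

This section contains the proof of Proposition \ref{technical}.

\subsection{Limits of subharmonic functions}
We use the following result \cite[Theorem 4.1.9]{Hor}. Let $(h_k)$ be subharmonic functions on a connected open set, uniformly bounded above on each compact subset. Then either $h_k\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $h$. In the second case, $\limsup_k\sup_Sh_k\leq\sup_Sh$ along the subsequence, for every compact set $S$.

\begin{lem}\label{cancel}
Let $\Omega$ be a disc and $s_k\to\infty$. Let $X_k,Y_k$ be functions on $\Omega\setminus\R$ such that $X_k-Y_k$ extends holomorphically to $\Omega$ and has modulus at most $e^{O(s_k)}$ on each compact subset. Suppose that, almost everywhere,
\[s_k^{-1}\log|X_k|\to h_1,\qquad s_k^{-1}\log|Y_k|\to h_2,\qquad h_1\neq h_2,\]
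where $h_1,h_2$ take their values in $[-\infty,\infty)$. Then $\max(h_1,h_2)$ agrees almost everywhere with a subharmonic function on $\Omega$.
\end{lem}

\begin{proof}
The subharmonic functions $s_k^{-1}\log|X_k-Y_k|$ converge almost everywhere to the finite limit $\max(h_1,h_2)$. It suffices to apply the result just quoted.
\end{proof}

\subsection{Equality of the growth rates}
We place ourselves under the assumptions of Proposition \ref{technical}. It is enough to show that every subsequence has a further subsequence along which the conclusions hold, so we extract subsequences freely.

Let $\Omega$ be the open disc with diameter $I$. Set $p_k=P^V_{n_k}$, $q_k=P^W_{m_k}$ and $s_k=\min(n_k,m_k)$. By Lemma \ref{diff},
\[M_V-M_{V^k}=\frac{A_k}{p_k^2},\qquad M_W-M_{W^k}=\frac{B_k}{q_k^2},\]
and we may assume that $A_k$ and $B_k$ converge on $\C\setminus K$ to holomorphic functions which are not identically zero. The difference
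\begin{equation}\label{G}
G_k=\frac{A_k}{p_k^2}-\frac{B_k}{q_k^2}=(M_V-M_W)-(M_{V^k}-M_{W^k})
\end{equation}
is the Cauchy transform of a measure on $K\setminus I$ of total variation at most $4$. Hence the functions $G_k$ are holomorphic and locally uniformly bounded on $\Omega$.

We may also assume that $n_k/s_k\to\theta$ and $m_k/s_k\to\theta'$ in $[1,\infty]$, and that the empirical distribution of the zeros of $q_k$ converges to some $\beta$. By Lemma \ref{growth}, on $\C\setminus\R$,
\[s_k^{-1}\log|p_k|\to u=\theta U^\nu,\qquad s_k^{-1}\log|q_k|\to v=\theta'U^\beta.\]
These limits are positive. One of them may be identically $+\infty$, but not both.

\begin{lem}\label{rates}
The functions $u$ and $v$ are finite and equal.
\end{lem}

\begin{proof}
Suppose the contrary. Then $u\neq v$ almost everywhere. Indeed, if both are finite, $u-v$ is harmonic on the upper half-plane and invariant under conjugation. By Lemma \ref{cancel} applied to \eqref{G}, the function $w=\min(u,v)$ agrees almost everywhere with a superharmonic function on $\Omega$.

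Choose a smaller concentric disc $\Omega'$ with $\nu(\Omega')>0$. Since $w>0$ almost everywhere, the minimum principle provides $c>0$ such that $w\geq c$ almost everywhere on $\Omega'$. Choose $t\in(0,1)$ such that $tU^\nu<c$ on $\Omega'$, and let $\nu'$ be the restriction of $t\nu$ to $\Omega'$.

We claim that $\theta'\beta\geq\nu'$ if $\theta'<\infty$. To see this, set $j=\lfloor ts_k\rfloor$. By \eqref{psi},
\[g^V_j\,\frac{q_k}{P^V_j}-g^W_{m_k}\,\frac{P^V_j}{q_k}=P^V_jq_k\,(M_V-M_W)-R^V_jq_k+R^W_{m_k}P^V_j.\]
The right-hand side is holomorphic on $\Omega$ and locally of modulus at most $e^{O(s_k)}$. By \eqref{bounds}, the two terms on the left have the exponential rates $v-tU^\nu$ and $tU^\nu-v$, the first of which is positive almost everywhere on $\Omega'$. By Lemma \ref{cancel}, $v-tU^\nu$ has a non-negative Laplacian on $\Omega'$. This proves the claim.

Obviously $\theta\nu\geq\nu'$ if $\theta<\infty$. Therefore $h=w-U^{\nu'}$ is either a function of the form $U^\alpha$ with $\alpha\geq0$, or the minimum of two such functions. In particular $h(E+iy)$ is locally integrable, locally Lipschitz off the real axis, and non-decreasing in $|y|$. On the other hand, since $w$ is superharmonic,
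\begin{equation}\label{lap}
\Delta h\leq-2\pi\nu'\quad\text{on }\Omega.
\end{equation}

These properties are incompatible. Take a smooth $\chi\geq0$, compactly supported in $I$, with $\int\chi\,d\nu'>0$. Take a smooth, even, compactly supported $\eta$, non-increasing on $[0,\infty)$ and equal to $1$ near $0$. Set $\eta_\varepsilon(y)=\eta(y/\varepsilon)$. Testing \eqref{lap} against $\chi(E)\eta_\varepsilon(y)$ for small $\varepsilon$, we get
\[\iint h\,\chi''\,\eta_\varepsilon\;dE\,dy-\iint\chi\;\partial_yh\;\eta_\varepsilon'\;dE\,dy\ \leq\ -2\pi\int\chi\,d\nu'.\]
The first integral tends to $0$ with $\varepsilon$, and $\partial_yh\;\eta'_\varepsilon\leq0$. The lower limit of the left-hand side is thus non-negative, which is a contradiction.
\end{proof}

\subsection{Convergence of the ratio}

\begin{proof}[Proof of the first assertion of Proposition \ref{technical}]
Consider
\[F_k=p_k^2\,G_k=A_k-B_k\,\frac{p_k^2}{q_k^2}=A_k(1-\rho_k).\]
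This function is holomorphic on the connected open set $\mathcal D=\Omega\cup(\C\setminus K)$, and locally of modulus at most $e^{O(s_k)}$ there. By Lemma \ref{diff}, $|A_k|\geq c_0r^{-2}$ on the circle $|z|=r$, so it suffices to show that $F_k\to0$ uniformly on this circle.

This is clear if $s_k^{-1}\log|F_k|\to-\infty$ locally uniformly. Otherwise, we may assume that these functions converge in $L^1_{\rm loc}(\mathcal D)$ to a subharmonic function $h$. By Lemma \ref{rates}, $h\leq0$ almost everywhere, hence everywhere. Moreover, $F_k$ vanishes at least twice at each zero of $p_k$ in $I$, so that $\Delta h\geq4\pi\theta\nu$ on $\Omega$. Thus $h$ is not constant, and the maximum principle gives $h<0$ on $\mathcal D$.

Being upper semicontinuous, $h$ has a negative supremum on the circle $|z|=r$. Hence $F_k$ tends to zero exponentially fast on this circle.
\end{proof}

\begin{proof}[Proof of the second assertion of Proposition \ref{technical}]
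By Lemma \ref{diff}, $\rho_k$ has no zero and no pole in $r\leq|z|<\infty$, and behaves at infinity like a non-zero multiple of $z^{2(n_k-m_k)}$. By the first assertion, its winding number along $|z|=r$ is zero for large $k$. Therefore $m_k=n_k$, and $\rho_k$ is holomorphic at infinity.

Let $a,\tilde a,b,\tilde b$ be the values of $V,V^k,W,W^k$ at the site $n_k+1$. By \eqref{expansion},
\[\rho_k(z)=\frac{b-\tilde b}{a-\tilde a}\Big(1+\frac1z\Big(2\sum_{i=1}^{n_k}(W_i-V_i)+b+\tilde b-a-\tilde a\Big)+O(z^{-2})\Big).\]
By Cauchy's formula, the constant term tends to $1$ and the coefficient of $1/z$ tends to $0$. As $\A$ is finite, the first fact implies that $b-\tilde b=a-\tilde a$ for large $k$. The coefficient of $1/z$ is then equal to $2\sum_{i=1}^{n_k+1}(W_i-V_i)$, and the assertion follows.
\end{proof}

Proposition \ref{technical}, and with it Theorem \ref{main}, is now proved.

\section{Examples of non-uniqueness}\label{example}

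\begin{prop}
Assume that $0,1\in\A$. For any sequence $(x_i)$ in $\A$, set
\[V=(0,1,x_1,0,1,x_2,0,1,x_3,\ldots),\qquad W=(1,0,x_1,1,0,x_2,1,0,x_3,\ldots).\]
Then $\mu_V$ and $\mu_W$ agree outside the two points $(1\pm\sqrt5)/2$.
\end{prop}

\begin{proof}
Set $f=z^2-z-1$. By \eqref{cf}, placing the word $(0,1,x)$, respectively $(1,0,x)$, in front of a potential with Weyl function $t$ produces the Weyl function
\[\varphi_x(t)=\frac{z-1}f+\frac1{f\,(f\,(z-x-t)-z)},\]
respectively
\[\tilde\varphi_x(t)=\frac zf+\frac1{f\,(f\,(z-x-t)-z+1)}.\]
Thus $\tilde\varphi_x(t+1/f)=\varphi_x(t)+1/f$ for every $x$, and consequently
\[\tilde\varphi_{x_1}\circ\cdots\circ\tilde\varphi_{x_n}(1/f)=\varphi_{x_1}\circ\cdots\circ\varphi_{x_n}(0)+1/f.\]
For large $|z|$, all these maps are uniform contractions of the disc $|t|\leq1$. Letting $n$ tend to infinity, we obtain $M_W=M_V+1/f$, which gives the result.
\end{proof}

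In particular, finiteness cannot be replaced by uniqueness in Theorem \ref{finite}. If the $x_i$ are i.i.d. and non-constant, and if $V$ is shifted by a uniform element of $\{0,1,2\}$, we obtain a stationary ergodic potential of positive entropy. For this potential, the conclusion of Theorem \ref{main} fails with probability at least $1/3$.

\end{document}
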